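\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\textsc{Clique Coloring}}
\newcommand{\qCC}{$q$-\textsc{Clique Coloring}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\Ostar}{O^{\star}}
\newcommand{\bit}[1]{[\![#1]\!]}

\title{Short Proofs for Structural Parameterizations of Clique Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\CC{} asks to color the vertices of a graph so that every maximal clique sees at least two colors. Jaffke, Lima, and Philip showed that the problem is in XP parameterized by clique-width. They also showed that for $q$ colors and treewidth $\tw$, the optimal running time under the Strong Exponential Time Hypothesis is $\Ostar(q^{\tw})$. We give short, self-contained proofs of these results. For clique-width $w$, a greedy procedure shows that $2w$ colors always suffice, and a single recurrence solves the remaining cases. The resulting algorithm runs in time $2^{2^{O(w)}}n+n^{O(1)}$, so the problem is in fact fixed-parameter tractable. Our lower bound uses one reduction for all $q\ge 2$ and already holds for the vertex cover number.
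\end{abstract}

\section{Introduction}
A \emph{clique coloring} of a graph is a vertex coloring in which no inclusion-wise maximal clique lies inside a single color class. This relaxation of proper coloring goes back to Duffus et al.~\cite{DSSW}. Given a graph and an integer $k$, the \CC{} problem asks whether $k$ colors are enough. The problem is awkward for decomposition methods, since a clique that is maximal in one piece of a graph need not be maximal in the whole graph.

On general graphs, even verifying a clique coloring is coNP-hard~\cite{BGGPS}, and deciding whether one exists is $\Sigma_2^p$-complete for each fixed $k\ge2$~\cite{Marx}. Some graph classes need very few colors: three suffice for planar graphs~\cite{MS}. For perfect graphs, however, no constant suffices~\cite{CPTT}.

Jaffke, Lima, and Philip~\cite{JLP} proved two main results on the parameterized complexity of the problem. In this work we reprove both at full strength, without using any of their lemmas.

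The first concerns treewidth. For fixed $q\ge 2$, they solve \qCC{} in time $O(q^{\tw}\tw^{O(1)}n)$. Under the Strong Exponential Time Hypothesis (SETH), they rule out time\footnote{The notation $\Ostar$ hides factors polynomial in the input size.} $\Ostar((q-\epsilon)^t)$, where $t$ is the deletion distance to a linear forest if $q=2$ and to a caterpillar forest if $q\geq3$. Our algorithm (Theorem~\ref{thm:tw}) needs neither nice tree decompositions nor subset convolution. Our lower bound (Theorem~\ref{thm:lb}) replaces their two reductions by one, is proved directly from SETH, and holds when $t$ is the size of a vertex cover.

The second, and the more involved, is an algorithm for \CC{} running in time $n^{2^{2^{O(w)}}}$ on a decomposition of clique-width $w$. Two things make its proof long. Cliques that may later become maximal are tracked through separate rules for merging and lifting them. Moreover, as $k$ is unbounded, color classes are counted by type and matched up at every node. We avoid the first by applying one rule to all vertex sets, cliques or not. We avoid the second because the answer is always yes for $k\ge 2w$. This gives the better running time $2^{2^{O(w)}}n+n^{O(1)}$ (Theorem~\ref{thm:cw}).

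The argument that bounds the number of colors is due to Dvo\v{r}\'ak and Kr\'al'~\cite{DK}. They use it to prove $\chi$-boundedness and state its conclusion for \emph{maximum} cliques, but it applies equally to maximal ones, and on binary trees it becomes very short. A linear bound can also be derived from the dominated partitions of Distel~\cite{Distel}. For a bounded number of colors, tractability with an unspecified dependence on $w$ follows from the meta-theorem of Courcelle, Makowsky, and Rotics~\cite{CMR}; Hamada et al.~\cite{HOOO} use it for two colors. We instead give an explicit recurrence.\footnote{Our comparisons are with the arXiv version of~\cite{JLP}. As we recall it, the journal version asks whether clique-width bounds the number of colors needed, with a view to fixed-parameter tractability. We do not claim that question as ours.}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:tw} and~\ref{sec:cw} treat treewidth and clique-width, respectively, and can be read independently.

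\section{Preliminaries}\label{sec:prelim}
\paragraph{Graphs.}
Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighborhood of $v$, and $[k]$ for $\{1,\dots,k\}$. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present. For a statement $S$, the bit $\bit{S}$ is $1$ if $S$ holds and $0$ otherwise.

\paragraph{Strong Exponential Time Hypothesis.}
SETH~\cite{IP} asserts that there is no constant $\gamma<2$ such that, for every $d$, the $d$-SAT problem on $N$ variables can be solved in time $\Ostar(\gamma^N)$.

\subsection{Treewidth}
A \emph{tree decomposition} of $G$ is a tree $T$ with a bag $B_t\subseteq V(G)$ at each node $t$, such that every edge lies in a bag and the bags containing any given vertex form a nonempty subtree. Its \emph{width} is $\max_t|B_t|-1$. By the Helly property of subtrees, every clique lies in a bag. As usual we assume that $T$ has $O(n)$ nodes, where $n=|V(G)|$. This is achieved by contracting edges between nested bags.

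\subsection{Clique-Width and Module-Width}
Like~\cite{JLP}, we work with module-width~\cite{Rao}.

\begin{definition}[Module-width]
A \emph{rooted branch decomposition} of $G$ is a rooted binary tree $T$ whose leaves are the vertices of $G$. For a node $t$, let $V_t$ be the set of leaves below $t$. Partition $V_t$ into \emph{$t$-classes} by putting $u$ and $v$ together if $N(u)\setminus V_t=N(v)\setminus V_t$. The \emph{module-width} of $T$ is the largest number of $t$-classes at any node $t$.
\end{definition}

The disjoint unions in a clique-width expression with $w$ labels form such a tree. Its module-width is at most $w$, since vertices that share a label acquire the same neighbors from then on. Two facts follow directly from the definition. If $t$ has children $r$ and $s$, then:
\begin{itemize}
\item[(M1)] every $r$-class and every $s$-class is contained in a $t$-class;
\item[(M2)] an $r$-class and an $s$-class are either complete to each other or joined by no edge.
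\end{itemize}
All classes, together with these containments and adjacencies, can be computed in polynomial time.

\subsection{Colorings}
A \emph{$k$-coloring} is any map from the vertices to $[k]$. It is \emph{proper} if adjacent vertices get different colors. We assume that the input graph is nonempty and has no isolated vertex. Under the literal definition, an isolated vertex makes the answer no. Under the common convention that exempts one-vertex cliques, it can be deleted without increasing either width.

\section{Parameterized by Treewidth}\label{sec:tw}
Throughout this section, $q\ge2$ is fixed.

\subsection{Algorithm}
We first find the maximal cliques of $G$ in each bag. What remains is the standard algorithm for constraints arranged along a tree~\cite{DP}.

\begin{theorem}\label{thm:tw}
Given an $n$-vertex graph $G$ and a tree decomposition of width $\tw$, one can find a clique coloring of $G$ with $q$ colors, or report that none exists, in time $O(q^{\tw}\tw^{O(1)}n)$.
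\end{theorem}
\begin{proof}
The graph has at most $\tw\cdot n$ edges, and radix sorting them together with the vertex pairs of all bags yields the graphs $G[B_t]$. List the cliques of every bag; every clique of $G$ is then listed. Make a second list of all sets $Y\setminus\{y\}$, where $Y$ is a listed clique and $y\in Y$. A clique is maximal in $G$ exactly when it is missing from the second list. The lists consist of $2^{\tw}\tw^{O(1)}n$ strings of at most $\tw+1$ vertices, so another radix sort identifies the maximal cliques of $G$ in all bags.

Next, go through the subsets $S$ of each bag by increasing size. \emph{Mark} $S$ if it is a maximal clique of $G$, or if $S\setminus\{v\}$ is marked for some $v\in S$. The marked sets are those that contain a maximal clique of $G$. So far we have spent time $2^{\tw}\tw^{O(1)}n$.

Root $T$, and let $W_t$ be the union of the bags in the subtree at $t$. Call a $q$-coloring of $W_t$ \emph{good} if none of these bags contains a monochromatic maximal clique of $G$. Let $A_t$ be the set of restrictions of good colorings to $B_t$. A $q$-coloring $\phi$ of $B_t$ belongs to $A_t$ if and only if
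\begin{itemize}
\item no color class of $\phi$ is marked, and
\item for every child $s$ of $t$, some member of $A_s$ agrees with $\phi$ on $B_s\cap B_t$.
\end{itemize}
Necessity follows by restriction. For sufficiency, glue $\phi$ to the good colorings of the sets $W_s$. This is possible because $W_s$ meets $B_t$, and the sets $W_{s'}$ of the other children, only within $B_s\cap B_t$.

We evaluate this rule bottom-up, storing the restrictions of $A_s$ to $B_s\cap B_t$ in a Boolean array. Each node and each edge of $T$ costs $q^{\tw+1}\tw^{O(1)}$ time. A clique coloring exists if and only if the set at the root is nonempty, and one is obtained by choosing agreeing members top-down.
\end{proof}

\subsection{Lower Bound}
We reduce from the following form of constraint satisfaction, which we call \emph{$s$-Avoidance}. The input is a set $V$ of $n$ variables and a list of \emph{forbidden} partial assignments $\alpha\colon D_\alpha\to[q]$, where $D_\alpha\subseteq V$ and $1\le|D_\alpha|\le s$. A \emph{solution} is a map $V\to[q]$ that extends none of them.

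Each $\alpha$ will be represented by a single vertex, which is denied color $c$ when all variables of $\alpha^{-1}(c)$ have color $c$. To name the colors we use a variant of the color selection gadget of~\cite{JLP}. The vertices $a$ and $b$ below are also taken from there.

\begin{lemma}\label{lem:palette}
There is a triangle-free graph $P$ without isolated vertices that has a proper $q$-coloring, and has pairwise nonadjacent vertices $p_1,\dots,p_q$ that get distinct colors in every proper $q$-coloring.
\end{lemma}
\begin{proof}
There are triangle-free graphs with no proper $q$-coloring~\cite{Myc}. Let $M$ be one that is minimal under taking subgraphs, and let $zz'$ be an edge of $M$. Then $M$ has minimum degree at least $q\geq 2$. The graph $M-zz'$ has a proper $q$-coloring, and all such colorings give $z$ and $z'$ the same color.

Start with vertices $p_1,\dots,p_q$. For each pair $i<j$, add a copy of $M-zz'$, identify its $z$ with $p_i$, and join its $z'$ to $p_j$. This creates no triangle, as $p_j$ has just one neighbor in that copy. The copy forces $p_i$ and $p_j$ to get different colors, and it can be properly colored whenever they do.
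\end{proof}

\begin{lemma}\label{lem:red}
Fix $s$. From an instance of $s$-Avoidance with $n$ variables, one can construct in polynomial time a graph $G$ and a vertex cover of $G$ of size $n+o(n)$, such that $G$ has a clique coloring with $q$ colors if and only if the instance has a solution.
\end{lemma}
\begin{proof}
We begin with a simple substitute for universal sets~\cite{NSS}. Name the variables by distinct bit strings of length $\ell=\lceil\log_2n\rceil$. For each $\alpha$, choose a set $I_\alpha$ of at most $s^2$ positions on which the variables of $D_\alpha$ are pairwise different. For $c\in[q]$, let $F_{\alpha,c}$ consist of all variables that agree on $I_\alpha$ with some variable of $\alpha^{-1}(c)$. Then
\begin{equation}\label{eq:trace}
F_{\alpha,c}\cap D_\alpha=\alpha^{-1}(c).
\end{equation}
Each $F_{\alpha,c}$ is determined by at most $s^2$ positions and a set of bit patterns on them. Hence the family $\mathcal F$ of these sets has $O((\ell+1)^{s^2})=o(n)$ distinct members.

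The graph $G$ consists of:
\begin{itemize}
\item the graph $P$ of Lemma~\ref{lem:palette};
\item a clique on $V\cup\{a,b\}$, where $a$ and $b$ are new vertices;
\item for each $F\in\mathcal F$ and $c\in[q]$, a vertex $u_{F,c}$ adjacent to all of $F\cup\{a,b\}$ and to every $p_j$ with $j\ne c$;
\item for each $\alpha$, a vertex $y_\alpha$ adjacent to all of $D_\alpha$ and to the $q$ vertices $u_{\alpha,c}:=u_{F_{\alpha,c},c}$, $c\in[q]$.
\end{itemize}
There are no other edges. The vertices other than the $y_\alpha$ form a vertex cover of size $n+o(n)$. Since $P$ is triangle-free and both the $p_j$ and the $u_{F,c}$ form independent sets, no triangle meets $P$. So the maximal cliques meeting $P$ are exactly the edges with an endpoint in $P$.

Let $\phi$ be a clique coloring of $G$ with $q$ colors. It is proper on these edges. After renaming colors we thus have $\phi(p_c)=c$, and hence $\phi(u_{F,c})=c$, for all $F$ and $c$. Consider any $\alpha$ and let $c=\phi(y_\alpha)$. By~\eqref{eq:trace}, the common neighborhood of $y_\alpha$ and $u_{\alpha,c}$ is $\alpha^{-1}(c)$, so $\{y_\alpha,u_{\alpha,c}\}\cup\alpha^{-1}(c)$ is a maximal clique. Some $x\in\alpha^{-1}(c)$ therefore has $\phi(x)\ne c$. Thus $\phi|_V$ is a solution.

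Conversely, let $\phi\colon V\to[q]$ be a solution. Color $P$ properly with $\phi(p_c)=c$, and set $\phi(u_{F,c})=c$, $\phi(a)=1$, and $\phi(b)=2$. For each $\alpha$, pick $x_\alpha\in D_\alpha$ with $\phi(x_\alpha)\ne\alpha(x_\alpha)$ and set $\phi(y_\alpha)=\alpha(x_\alpha)$. We check that no maximal clique $X$ is monochromatic.
\begin{itemize}
\item If $X$ meets $P$, it is a properly colored edge.
\item Suppose $y_\alpha\in X$ and all of $X$ has color $c=\alpha(x_\alpha)$. Then $X\subseteq\{y_\alpha,u_{\alpha,c}\}\cup D_\alpha$. The vertex $x_\alpha$ is adjacent to all other vertices of this set, so $x_\alpha\in X$ by maximality. But $\phi(x_\alpha)\neq c$, a contradiction.
\item In the remaining case $X\subseteq N[a]=N[b]$, so $X$ contains both $a$ and $b$.\qedhere
\end{itemize}
\end{proof}

The last step is the usual grouping of Boolean variables~\cite{LMS,Lampis}.

\begin{theorem}\label{thm:lb}
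Let $q\ge2$ and $\epsilon>0$. Unless SETH fails, \qCC{} has no $\Ostar((q-\epsilon)^t)$-time algorithm on graphs given with a vertex cover of size $t$.
\end{theorem}
\begin{proof}
Suppose there is such an algorithm. We may assume that $\beta:=q-\epsilon>1$. Choose $g$ with $2\beta^g\le q^g$ and let $h=\lfloor g\log_2q\rfloor$, so that $\beta^g<2^h\le q^g$.

Given a $d$-CNF formula on $N$ variables, split its variables into $\lceil N/h\rceil$ groups of size at most $h$. Represent each group by $g$ variables over $[q]$, using any surjection from $[q]^g$ onto the truth assignments of the group. A clause then depends on at most $s=dg$ new variables, and we forbid the at most $q^s$ assignments to them that falsify it. This is an equivalent instance of $s$-Avoidance with $n=g\lceil N/h\rceil$ variables. By Lemma~\ref{lem:red}, it can be solved in time $\Ostar((\beta^{g/h})^{N+o(N)})$. Since $\beta^{g/h}$ is less than $2$ and does not depend on $d$, SETH fails.
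\end{proof}

Deleting a vertex cover leaves an edgeless graph, which is both a linear forest and a caterpillar forest. So Theorem~\ref{thm:lb} contains both lower bounds of~\cite{JLP} for \qCC. It also applies to treewidth, pathwidth, and feedback vertex set number, each of which is at most $t$.

\section{Parameterized by Clique-width}\label{sec:cw}
Fix a rooted branch decomposition $T$ of $G$ of module-width $w$. We first show that $2w$ colors suffice, so that we can afford to treat each color separately. We then summarize a vertex set by a \emph{profile}, and a coloring by the profiles of its monochromatic sets. This two-level scheme follows~\cite{JLP}, but our profiles are defined for all vertex sets, which removes the case distinctions.

\subsection{Few Colors Suffice}
The following proof adapts the key lemma of Dvo\v{r}\'ak and Kr\'al'~\cite{DK}.

\begin{lemma}\label{lem:few}
The graph $G$ has a clique coloring with $2w$ colors, and one can be found in polynomial time.
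\end{lemma}
\begin{proof}
Call $v\in V_t$ \emph{active at $t$} if it has a neighbor outside $V_t$. In a $t$-class, either no vertex is active or all are. In the latter case we call the class active; its vertices then have a common neighbor outside $V_t$.

Starting with all vertices uncolored, we visit the nodes of $T$, parents before children, and maintain the following invariant.
\begin{quote}
When $t$ is reached, the colored vertices of $V_t$ are exactly those active at $t$, and every active $t$-class is monochromatic.
\end{quote}
This holds at the root, where no vertex is active. Let $t$ have children $r$ and $s$. The $r$-classes and $s$-classes split $V_t$ into at most $2w$ sets. By (M1), each of these is monochromatic or entirely uncolored. Take the uncolored active $r$-classes and $s$-classes one at a time, and give each \emph{a color that does not currently occur in $V_t$}. Such a color exists, since the other sets carry at most $2w-1$ colors. A vertex that is active at $t$ is also active at the child containing it, so the invariant now holds for $r$ and $s$. Every vertex is active at its own leaf, so all vertices are eventually colored.

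Let $X$ be a nonempty monochromatic clique, and let $v$ be a vertex of $X$ that was colored last. Say this happened at node $t$, when the class $Q$ of a child of $t$ was colored. As $v$ was uncolored when $t$ was reached, it is not active at $t$, so $X\subseteq N[v]\subseteq V_t$. Right after $Q$ was colored, all of $X$ had the color of $Q$, and this color occurred nowhere else in $V_t$. Hence $X\subseteq Q$. Since $Q$ is active, it has a common neighbor, and so $X$ is not maximal.
\end{proof}

\subsection{The Profile of a Vertex Set}
A set $X\subseteq V(G)$ is a maximal clique if and only if every vertex $v$ satisfies
\[
v\in X\iff X\subseteq N[v].
\]
The forward implication says that $X$ is a clique, and the backward one says that no vertex can be added. A profile records both sides of this equivalence.

\begin{definition}[Profile]
For a node $t$ and $v\in V_t$, let $Q_t(v)$ be the $t$-class of $v$. The \emph{profile} of $X\subseteq V_t$ at $t$ is the set of triples
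\[
\pi_t(X)=\bigl\{\bigl(Q_t(v),\ \bit{v\in X},\ \bit{X\subseteq N[v]}\bigr)\ :\ v\in V_t\bigr\}.
\]
\end{definition}

There are at most $4w$ possible triples, and hence at most $16^w$ profiles at each node. The equivalence above gives the following.

\begin{observation}\label{obs:root}
A set $X\subseteq V(G)$ is a maximal clique if and only if the two bits agree in every triple of its profile at the root.
\end{observation}

\begin{lemma}\label{lem:merge}
Let $t$ have children $r$ and $s$. There is an operation $\otimes_t$, computable in time $w^{O(1)}$ from the containments and adjacencies in (M1) and (M2), such that for all $X\subseteq V_r$ and $Y\subseteq V_s$,
\[
\pi_t(X\cup Y)=\pi_r(X)\otimes_t\pi_s(Y).
\]
\end{lemma}
\begin{proof}
Suppose $v\in V_r$ contributes $(Q,i,j)$ to $\pi_r(X)$. Then it contributes $(Q',\,i,\,j\wedge\bit{Y\subseteq N[v]})$ to $\pi_t(X\cup Y)$, where $Q'$ is the $t$-class containing $Q$. By (M2), we have $Y\subseteq N[v]$ if and only if $Q$ is complete to every $s$-class that meets $Y$. These are the classes that occur in $\pi_s(Y)$ with first bit $1$. So the new triple is determined by $(Q,i,j)$ and $\pi_s(Y)$. The same holds for $v\in V_s$ with the roles exchanged. We let $\otimes_t$ transform every triple of the two profiles in this way and collect the results.
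\end{proof}

\subsection{The Algorithm}
\begin{definition}[Signature]
The \emph{signature} of a coloring $\phi\colon V_t\to[k]$ is
\[
\sigma_t(\phi)=\{(c,\pi_t(X)) : c\in[k],\ X\subseteq\phi^{-1}(c)\},
\]
where $X$ may be empty. The \emph{table} $S_t$ is the set of signatures of all $k$-colorings of $V_t$.
\end{definition}

\begin{theorem}\label{thm:cw}
Given an $n$-vertex graph $G$, a rooted branch decomposition of module-width $w$, and an integer $k\geq 1$, one can find a clique coloring of $G$ with $k$ colors, or report that none exists, in time $2^{2^{O(w)}}n+n^{O(1)}$.
\end{theorem}
\begin{proof}
If $k\ge2w$, we return the coloring of Lemma~\ref{lem:few}. So let $k<2w$. We compute the classes with their containments and adjacencies, and then fill the tables bottom-up.

At a leaf, we try all $k$ colorings. Now let $t$ have children $r$ and $s$. A coloring $\phi$ of $V_t$ is an arbitrary pair of colorings $\phi_r$ of $V_r$ and $\phi_s$ of $V_s$. The subsets of $\phi^{-1}(c)$ are exactly the unions of a subset of $\phi_r^{-1}(c)$ and a subset of $\phi_s^{-1}(c)$. By Lemma~\ref{lem:merge},
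\[
\sigma_t(\phi)=\{(c,\pi\otimes_t\pi') : (c,\pi)\in\sigma_r(\phi_r),\ (c,\pi')\in\sigma_s(\phi_s)\}.
\]
Applying this formula to all pairs in $S_r\times S_s$ therefore produces exactly $S_t$.

By Observation~\ref{obs:root}, a coloring of $G$ is a clique coloring if and only if every profile in its signature at the root contains a triple with unequal bits. We look for such a signature in the table of the root. If we store with each signature one pair that produced it (at a leaf, one color), the coloring can be read off top-down.

Signatures at a node are subsets of a set of size at most $m:=2w\cdot16^w$, so each table has at most $2^m$ entries. Each of the $2n-1$ nodes thus costs $4^m m^{O(1)}=2^{2^{O(w)}}$ time.
\end{proof}

For $n\ge2$ this running time is at most $n^{2^{O(w)}}$. In particular, Theorem~\ref{thm:cw} implies the bound $n^{2^{2^{O(w)}}}$ of~\cite{JLP}.

\end{document}
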